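\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3.4cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the volumes of simplices, without slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simplices, volumes, Hausdorff dimension, projections}
\subjclass[2020]{28A75, 28A78, 28A80}

\begin{abstract}
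Shmerkin and Yavicoli stated that a Borel set $E\subset\R^d$ of dimension larger than $k$ contains a base over which the volumes of $(k+1)$-simplices fill a set of positive measure, and a set with nonempty interior if $k\ge2$. Their argument applies when $d=k+1$, and the statement is false when $d>2k(k+1)$. For $d=k+1$ we give a short proof in which one double count replaces both the projection theorem and the slicing theorem. For $k\ge2$ we also obtain positive measure when $d\le 3k-2$, and nonempty interior when $d\le\max\{2k,3k-3\}$. Here a classical covering argument replaces the recent radial projection theorems used in earlier work.
\end{abstract}

\maketitle

\section{Introduction and main results}

Sets of large Hausdorff dimension are expected to contain many different finite configurations. The model question is Falconer's \cite{Falconer85}, which asks when the distances within a set form a set of positive length. We consider its analogue for volumes. Given $E\subset\R^d$ and a \emph{base} $x=(x_0,\dots,x_k)\in E^{k+1}$, put
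\[
 \Vol_{k+1}^{x}(E)=\{\Vol_{k+1}(x_0,\dots,x_k,y):y\in E\}.
\]
This set is $\{0\}$ if $E$ lies in a $k$-plane, so the weakest possible dimension hypothesis is $\hdim E>k$. For $d=k+1$, Grafakos, Greenleaf, Iosevich and Palsson \cite{GGIP} obtained a positive measure set of volumes, with all vertices free, above a slightly larger threshold. The main theorem of Shmerkin and Yavicoli \cite[Theorem 1.1]{SY} asserts that, for all $1\le k<d$ and every Borel set $E\subset\R^d$ with $\hdim E>k$:
\begin{itemize}
\item[(a)] there is a base $x$ such that $\Vol^x_{k+1}(E)$ has positive Lebesgue measure;
\item[(b)] if $k\ge2$, there is a base $x$ such that $\Vol^x_{k+1}(E)$ has nonempty interior.
\end{itemize}

\emph{In this generality the assertion is false, so we cannot prove it as stated.} Gait\'an Montejo and Palsson \cite{GP} pointed out that the proof in \cite{SY} measures distances to a hyperplane containing the base, and these are the heights of the simplices only if $d=k+1$. Borges, Foster, Iosevich, Ou and Palsson \cite{BFIOP} then gave a lattice obstruction, which rules out (a) and (b) for $d>2k(k+1)$; see Proposition \ref{prop:false}. Our first aim is a simpler proof of the case that the argument of \cite{SY} does establish.

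\begin{theorem}\label{thm:one}
Let $k\ge1$ and $d=k+1$. Then \textup{(a)} and \textup{(b)} hold for every Borel set $E\subset\R^d$ with $\hdim E>k$.
\end{theorem}

The proof in \cite{SY}, which \cite{BFIOP} also relies on for this case, combines the Marstrand--Mattila projection and slicing theorems. We keep its use of ``base times height'' but need neither theorem, and no sliced measures. Counting tuples in thin slabs in two ways gives the single inequality \eqref{eq:key}. Because its right side is finite, almost all projections are large. Because its left side is positive, one of these projections is along a hyperplane spanned by $E$. For (a), the only result we quote is Frostman's lemma. For (b) we add Fourier inversion.

For $d>k+1$, assertion (a) was proved in \cite{GP} when $d\le2k$, and in \cite{BFIOP} when $d\le3k-1$. Both proofs use the work of Bright, Ortiz and Zakharov \cite{BOZ} on spanned planes, which rests on the deep radial projection theorems of Orponen--Shmerkin--Wang \cite{OSW} and Ren \cite{Ren}. Our second aim is to show that textbook tools suffice in nearly all of this range.

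\begin{theorem}\label{thm:two}
Let $2\le k<d$, and let $E\subset\R^d$ be a Borel set with $\hdim E>k$. Then \textup{(a)} holds if $d\le3k-2$, and \textup{(b)} holds if $d\le\max\{2k,3k-3\}$.
\end{theorem}

The geometric input is Theorem \ref{thm:span}, proved in Section \ref{sec:span}: a measure of dimension larger than $m$ that vanishes on hyperplanes spans a positive measure family of planes of codimension $m$. The result of \cite{BOZ} gives full Hausdorff dimension for this family, and also covers smaller dimensions, which we do not.

For (a), Theorem \ref{thm:two} falls one dimension short of \cite{BFIOP}: our method misses $d=3k-1$ when $k\ge2$. On the other hand, the main theorems of \cite{GP,BFIOP} do not address (b), and we know of no earlier proof of (b) with $d>k+1$. Palsson and Psaromiligkos \cite{PP} obtain nonempty interior, with a prescribed vertex, under the stronger hypothesis $\hdim E>(d+k)/2$. As far as we know, (a) is undecided for $3k\le d\le 2k(k+1)$.

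\section{Codimension one: proof of Theorem \ref{thm:one}}

\subsection{Preliminaries}

We write $\cL$ for Lebesgue measure in any dimension, $S(r)$ for the closed $r$-neighbourhood of a set $S$, and $\aff$ for affine span. A \emph{flat} is an affine subspace. A measure $\mu$ is \emph{$s$-Frostman} if $\mu(B(y,r))\lesssim r^s$ for all $y$ and $r>0$. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, a Borel set $E$ with $\hdim E>k$ contains a compact set $K$ carrying an $s$-Frostman probability measure $\mu$, for some $s>k$. Fix such $K$, $\mu$ and $s$.

For $x=(x_0,\dots,x_k)$ let
\[
 \Delta(x)=\prod_{i=1}^k\dist\big(x_i,\aff(x_0,\dots,x_{i-1})\big).
\]
Then $\Delta(x)^2$ is the Gram determinant of $x_1-x_0,\dots,x_k-x_0$, and
\begin{equation}\label{eq:bh}
 \Vol_{k+1}(x_0,\dots,x_k,y)=\frac{\Delta(x)}{(k+1)!}\,\dist(y,\aff(x)).
\end{equation}
If $F$ is a flat of dimension at most $k-1$ and $r\le1$, then $K\cap F(r)$ is covered by $O(r^{1-k})$ balls of radius $r$, so $\mu(F(r))\lesssim r^{1+(s-k)}$. Hence $\int\dist(y,F)^{-1}d\mu(y)\lesssim1$, uniformly in $F$. Integrating in $x_k,x_{k-1},\dots,x_0$ in turn gives
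\begin{equation}\label{eq:finite}
 \int\frac{d\mu^{k+1}(x)}{\Delta(x)}<\infty .
\end{equation}

\subsection{A double count}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and write $\xi\cdot K=\{\xi\cdot y:y\in K\}$. The next argument is a multi-point relative of Kaufman's proof of the projection theorem \cite{Kaufman}. The weight $1/\Delta$ is familiar from the Blaschke--Petkantschin formula and from Drury's work on $k$-plane transforms \cite{Drury}.

\begin{proposition}\label{prop:key}
Let $G\subset\R^d$ be compact, and let $X$ be the set of $x\in K^{k+1}$ such that $\xi\cdot x_0=\dots=\xi\cdot x_k$ for some $\xi\in G$. Then
\begin{equation}\label{eq:key}
 \int_G\frac{d\gamma(\xi)}{\cL(\xi\cdot K)^k}\le\int_X\frac{d\mu^{k+1}(x)}{\Delta(x)}.
\end{equation}
\end{proposition}

\begin{proof}
For $\delta>0$ let
\[
 S_\delta=\{(\xi,x)\in G\times K^{k+1}:|\xi\cdot(x_i-x_0)|\le\delta\text{ for }1\le i\le k\}.
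\]
Let $X_\delta$ be the projection of $S_\delta$ to $K^{k+1}$, and let $\ell_\delta(\xi)$ be the measure of the $\delta$-neighbourhood of $\xi\cdot K$.

Fix $\xi\in G$ and partition $\R$ into intervals of length $\delta$. Suppose $N$ of them meet $\xi\cdot K$, so that $N\delta\le\ell_\delta(\xi)$. Their preimages under $y\mapsto\xi\cdot y$ have $\mu$-masses $p_1,\dots,p_N$ adding up to $1$. By H\"older's inequality,
\[
 \mu^{k+1}\{x:(\xi,x)\in S_\delta\}\ge\sum_jp_j^{k+1}\ge N^{-k}\ge\delta^k\ell_\delta(\xi)^{-k}.
\]
Now fix $x$ with $\Delta(x)>0$. Under $\gamma$, the vector $(\xi\cdot(x_i-x_0))_{i=1}^k$ is Gaussian, and its covariance matrix has determinant $\Delta(x)^2$. Its density is therefore at most $(2\pi)^{-k/2}/\Delta(x)$, and
\[
 \gamma\{\xi:(\xi,x)\in S_\delta\}\le\delta^k/\Delta(x).
\]
By Fubini's theorem, $\int_G\ell_\delta^{-k}\,d\gamma\le\int_{X_\delta}\Delta^{-1}\,d\mu^{k+1}$. As $\delta\downarrow0$, compactness gives $\ell_\delta(\xi)\downarrow\cL(\xi\cdot K)$ and $X_\delta\downarrow X$. We conclude by monotone convergence on the left, and by \eqref{eq:finite} and dominated convergence on the right.
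\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{eq:finite}, the right side of \eqref{eq:key} is always finite. Hence $\cL(\xi\cdot K)>0$ for almost every $\xi$.

If $k\ge2$, then $\xi\cdot K$ even contains an interval for almost every $\xi$, by the usual Fourier argument (compare \cite{PS}). Indeed,
\[
 \int|\widehat\mu(t\xi)|^2\,d\gamma(\xi)=\iint e^{-t^2|y-y'|^2/2}\,d\mu(y)\,d\mu(y')\lesssim|t|^{-s}.
\]
Since $s>2$, Cauchy--Schwarz gives $\iint|\widehat\mu(t\xi)|\,d\gamma(\xi)\,dt<\infty$. So for almost every $\xi$, the image of $\mu$ under $y\mapsto\xi\cdot y$ has a continuous density.

Choose a compact set $G$ of such vectors $\xi$ with $\gamma(G)>0$. The left side of \eqref{eq:key} is positive, so $\mu^{k+1}(X)>0$, and by \eqref{eq:finite} there is $x\in X$ with $\Delta(x)>0$. As $d=k+1$, the flat $\aff(x)$ is a hyperplane, and it is normal to some $\xi\in G$. Thus $\dist(y,\aff(x))=|\xi\cdot y-\xi\cdot x_0|/|\xi|$, and (a) and (b) follow from \eqref{eq:bh}.
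\end{proof}

\section{A spanning theorem}\label{sec:span}

When $d>k+1$, we need to know that $E$ spans many flats of higher codimension. The space $A(d,j)$ of $j$-dimensional flats carries its usual measure: choose a linear subspace $V_0$ uniformly, and translate it according to Lebesgue measure on $V_0^\perp$.

\begin{theorem}\label{thm:span}
Let $d=m+j$ with $m\ge1$ and $j\ge2$. Let $\mu$ be a compactly supported $s$-Frostman probability measure on $\R^d$, with $s>m$, that vanishes on hyperplanes. If $\cG\subset A(d,j)$ is a Borel set of full measure, then
\[
 \mu^{j+1}\{x:\aff(x_0,\dots,x_j)\in\cG\}>0.
\]
\end{theorem}

We start with one $\mu$-random point and $j$ Lebesgue-random points, and exchange the latter for $\mu$-random points one at a time. Three classical results are used.
\begin{itemize}
\item Marstrand's theorem: for $\mu$ as above, the orthogonal projection of $\mu$ to almost every $m$-dimensional subspace is absolutely continuous \cite[Theorem 9.7]{Mattila}.
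\item The $5r$-covering lemma: a family of balls of bounded radii has a countable disjoint subfamily whose fivefold enlargements cover its union \cite[Theorem 2.1]{Mattila}.
\item A Lipschitz graph in $\R^{m+1}$ is covered by countably many $C^1$ hypersurfaces and an $\cH^m$-null set \cite[Theorem 15.21]{Mattila}.
\end{itemize}

Call a flat $V$ of codimension $m$ \emph{light} for a finite measure $\nu$ if $\sup_{r>0}r^{-m}\nu(V(r))$ is finite. Almost every flat is light, because the Hardy--Littlewood maximal function of each orthogonal projection of $\nu$ is finite almost everywhere.

The following lemma performs one exchange. Its two covering steps are adapted from the proof of the Besicovitch--Federer projection theorem; see \cite[Lemma 15.14 and Chapter 18]{Mattila}. A closely related projection theorem for general measures is due to Tasso \cite{Tasso}.

\begin{lemma}\label{lem:exchange}
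Let $\nu$ be a finite Borel measure on $\R^{m+1}$ that vanishes on $C^1$ hypersurfaces, and let $\cG$ be a Borel set of lines, all light for $\nu$. If the set $\{(x,z):\aff(x,z)\in\cG\}$ has positive $\nu\times\cL$ measure, then it has positive $\nu\times\nu$ measure.
\end{lemma}

\begin{proof}
Suppose its $\nu\times\nu$ measure is zero. Let $\sigma$ be surface measure on $S^m$, and let $G_x=\{u\in S^m:x+\R u\in\cG\}$. By hypothesis, $\int\sigma(G_x)\,d\nu(x)>0$. Passing to a subset of $\cG$ with the same property, we may assume that $\cG$ is compact and that $\nu(\ell(r))\le Lr^m$ for all $\ell\in\cG$ and $r>0$.

By Lebesgue's density theorem and Fubini's theorem, there are $e\in S^m$ and a bounded Borel set $A$ with $\nu(A)>0$ such that, for every $x\in A$:
\begin{itemize}
\item $e$ belongs to $G_x$ and is a density point of $G_x$;
\item the points $y\ne x$ whose direction from $x$ lies in $G_x$ form a $\nu$-null set.
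\end{itemize}
Write $y'$ for the projection of $y$ to $e^\perp$. For small $\eta>0$, consider the cones
\[
 C(x,\eta)=\{y:|y'-x'|<\eta|y-x|\}.
\]

\emph{Step 1: the cones carry little mass.} Fix $x\in A$. All directions in $C(x,\eta)$ lie in the caps $\pm B(e,2\eta)$, and $G_x=-G_x$ is closed. Apply the covering lemma to the open caps $B(u,\dist(u,G_x))$ with $u\in B(e,2\eta)\setminus G_x$. We get disjoint caps $B(u_i,\rho_i)\subset B(e,4\eta)\setminus G_x$ and points $g_i\in G_x$ such that the caps $B(g_i,6\rho_i)$ cover $B(e,2\eta)\setminus G_x$. A point of $B(x,r)$ whose direction from $x$ is in $\pm B(g_i,6\rho_i)$ lies within $6\rho_ir$ of the line $x+\R g_i\in\cG$. Directions in $G_x$ carry no mass, so
\[
 \nu\big(C(x,\eta)\cap B(x,r)\big)\le\sum_iL(6\rho_ir)^m\lesssim Lr^m\sigma\big(B(e,4\eta)\setminus G_x\big).
\]
The last factor is $o(\eta^m)$ as $\eta\to0$. Hence, given $\e>0$, there are $\eta$ and a Borel set $A_0\subset A$ with $\nu(A_0)\ge\nu(A)/2$ such that
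\begin{equation}\label{eq:cone}
 \nu\big(C(x,\eta)\cap B(x,r)\big)\le\e(\eta r)^m\qquad(x\in A_0,\ r>0).
\end{equation}

\emph{Step 2: the cones cover $A_0$.} For $x\in A_0$ let
\[
 h(x)=\sup\{|y-x|:y\in A_0\cap C(x,\eta/4)\},\qquad\sup\emptyset=0.
\]
The set $\{h=0\}$ lies in a Lipschitz graph over $e^\perp$. Also $\nu|_A\ll\cH^m$, since $\nu(B(x,r))\le Lr^m$ for $x\in A$. As $\nu$ vanishes on $C^1$ hypersurfaces, $\{h=0\}$ is $\nu$-null.

If $h=h(x)>0$, pick $y\in A_0\cap C(x,\eta/4)$ with $|y-x|>3h/4$. Let $w\in A_0$ satisfy $|w'-x'|<\eta h/4$. Then $|w-x|\le h$, by the definition of $h$. If $|w-x|\ge h/4$, then $w\in C(x,\eta)$. Otherwise $h/2<|w-y|<2h$ and $|w'-y'|<\eta h/2$, so $w\in C(y,\eta)$. Applying \eqref{eq:cone} at $x$ and at $y$,
\[
 \nu\{w\in A_0:|w'-x'|<\eta h(x)/4\}\le2\e\big(2\eta h(x)\big)^m.
\]
Now apply the covering lemma to the open discs $B(x',\eta h(x)/20)\subset e^\perp$ with $h(x)>0$. The selected discs are disjoint and lie in a ball of radius $2\diam A$. Therefore
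\[
 \nu(A)/2\le\nu(A_0)\le\sum_i2\e\big(2\eta h(x_i)\big)^m\le C_m\,\e\,(\diam A)^m .
\]
This is absurd for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Let $M\subset\R^d$ be a $C^1$ submanifold of least dimension with $\mu(M)>0$; possibly $M=\R^d$. Replace $\mu$ by its normalized restriction to $M$. Since $s>m$, we have $\dim M\ge m+1$. Discarding a null set, we may assume that all flats in $\cG$ are light for $\mu$. We show by induction on $i=1,\dots,j+1$ that
\begin{equation}\label{eq:induct}
 (\mu^i\times\cL^{j+1-i})\{p\in(\R^d)^{j+1}:\aff(p)\in\cG\}>0.
\end{equation}
By Marstrand's theorem, for almost every linear $j$-plane $V_0$ we have $x+V_0\in\cG$ for $\mu$-almost every $x$. Fubini's theorem then gives the case $i=1$.

Assume \eqref{eq:induct} for some $i\le j$. Write $p=(w,x,z)$, where $x$ is one of the $\mu$-variables, $z$ is one of the Lebesgue variables, and $w=(w_1,\dots,w_{j-1})$ lists the others. For a positive measure set of $w$,
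\begin{equation}\label{eq:w1}
 (\mu\times\cL)\{(x,z):\aff(w,x,z)\in\cG\}>0.
\end{equation}
Both $\mu$ and $\cL$ vanish on proper flats. So, for fixed $y\in M$, each $w_l$ almost surely lies outside the affine span of $y+T_yM$ and $w_1,\dots,w_{l-1}$, unless that span is already $\R^d$. Since $\dim M+j-1\ge d$, Fubini's theorem shows that almost every $w$ satisfies
\begin{equation}\label{eq:w2}
 T_yM+\operatorname{span}\{w_1-y,\dots,w_{j-1}-y\}=\R^d\quad\text{for $\mu$-almost every }y.
\end{equation}

Fix $w$ satisfying \eqref{eq:w1} and \eqref{eq:w2}. We project centrally from $\aff(w)$. Let $a_0,\dots,a_{m+1}$ be a basis of the affine functions vanishing on $\aff(w)$, and define
\[
 \Pi=(a_1/a_0,\dots,a_{m+1}/a_0):\{a_0\ne0\}\to\R^{m+1}.
\]
This is a submersion, defined almost everywhere for both $\mu$ and $\cL$, and $D\Pi(y)$ annihilates each $w_l-y$. Let $\nu$ be the image of $\mu$ under $\Pi$. We check the hypotheses of Lemma \ref{lem:exchange}.

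By \eqref{eq:w2}, $\Pi|_M$ is a submersion on a relatively open subset of $M$ of full $\mu$-measure. Within that subset, the preimage of a $C^1$ hypersurface is a $C^1$ manifold of dimension $\dim M-1$, which is $\mu$-null by the choice of $M$. So $\nu$ vanishes on $C^1$ hypersurfaces.

If a line $\ell\subset\R^{m+1}$ has affine equations $b_1=\dots=b_m=0$, then the affine functions $a_0\cdot(b_l\circ\Pi)$ cut out a $j$-flat $V_\ell\supset\aff(w)$. When $\ell=\aff(\Pi x,\Pi z)$, we have $V_\ell=\aff(w,x,z)$. Since $a_0$ is bounded on $\spt\mu$,
\[
 \dist(y,V_\ell)\le C_\ell\dist(\Pi y,\ell)\qquad(y\in\spt\mu,\ a_0(y)\neq0).
\]
So all lines in $\cG'=\{\ell:V_\ell\in\cG\}$ are light for $\nu$. Finally, preimages of Lebesgue null sets under a submersion are null. Hence, by \eqref{eq:w1}, the pairs spanning a line of $\cG'$ have positive $\nu\times\cL$ measure.

Lemma \ref{lem:exchange} now gives \eqref{eq:w1} with $\mu\times\mu$ in place of $\mu\times\cL$. Integrating in $w$ yields \eqref{eq:induct} for $i+1$.
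\end{proof}

\section{Partial results in higher codimension}

\subsection{An oscillatory estimate}

The next lemma is a simple form of the transversality method of Peres and Schlag \cite{PS}. We include the standard proof.

\begin{lemma}\label{lem:osc}
Let $\phi(u,v)$ be smooth and real near $(u_0,v_0)\in\R^p\times\R^q$, and suppose that $\partial_u\partial_v\phi(u_0,v_0)$ has rank $q$. Then there are open balls $U\ni u_0$ and $U'\ni v_0$ with the following property. If $\lambda$ is an $\alpha$-Frostman measure on $U$, and $\nu$ is a complex measure on $U'$ with $|\nu|$ $\beta$-Frostman, then
\[
 \int\Big|\int e^{it\phi(u,v)}\,d\nu(v)\Big|^2d\lambda(u)\lesssim|t|^{p-\alpha-\beta}\qquad(|t|\ge1).
\]
The implicit constant depends on the measures only through their Frostman bounds.
\end{lemma}

\begin{proof}
Choose the balls, and a smooth cutoff $\chi\ge0$ equal to $1$ near $\overline U$, so small that
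\[
 |\nabla_u\phi(u,v)-\nabla_u\phi(u,v')|\gtrsim|v-v'|\qquad(u\in\spt\chi,\ v,v'\in U').
\]
We may assume that $t$ is large and positive. Let $g(u)$ be the inner integral, and put $g_\kappa=t^{-|\kappa|}\partial^\kappa g$. The Sobolev inequality on $B(u,1/t)$ gives $|g(u)|^2\lesssim t^p\sum_{|\kappa|\le p}\int_{B(u,1/t)}|g_\kappa|^2$. Hence
\[
 \int|g|^2\,d\lambda\lesssim t^{p-\alpha}\sum_{|\kappa|\le p}\int\chi\,|g_\kappa|^2\,du.
\]
Each $g_\kappa$ has the form $\int e^{it\phi}a\,d\nu$, where $a$ and its $u$-derivatives are bounded uniformly in $t$. Expand the square. The phase $\phi(u,v)-\phi(u,v')$ has gradient $\gtrsim|v-v'|$, and all its derivatives are $O(|v-v'|)$. Integrating by parts $N>\beta$ times in $u$,
\[
 \int\chi\,|g_\kappa|^2\,du\lesssim\iint(1+t|v-v'|)^{-N}\,d|\nu|(v)\,d|\nu|(v')\lesssim t^{-\beta}.\qedhere
\]
\end{proof}

We use the lemma as follows. Suppose that nonzero measures $\rho_u$ on $\R$, of bounded mass, satisfy
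\begin{equation}\label{eq:decay}
 \int|\widehat{\rho_u}(t)|^2\,d\lambda(u)\lesssim|t|^{-\tau}\qquad(|t|\ge1)
\end{equation}
for a finite measure $\lambda$. If $\tau>1$, then $\lambda$-almost every $\rho_u$ has an $L^2$ density, by Plancherel's theorem. If $\tau>2$, then $\lambda$-almost every $\rho_u$ has a continuous density, by Cauchy--Schwarz and Fourier inversion.

\subsection{Proof of Theorem \ref{thm:two}}

Case 1 below follows the plan of \cite{GP}, in which the spanned flats are too numerous to be all exceptional. Case 2 follows \cite{BFIOP} in freezing all but one vertex of the base. Theorem \ref{thm:span} takes the place of \cite{BOZ} in both.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $K$, $\mu$ and $s>k\ge2$ as in Section 2. As in \cite{GP}, restrict $\mu$ to a flat of least dimension having positive measure, and regard this flat as the ambient space. The new value of $d$ is at least $k+1$ and at most the old one, and $\mu$ now vanishes on hyperplanes. By \eqref{eq:bh}, it suffices to study $\dist(K,V):=\{\dist(y,V):y\in K\}$ for $k$-flats $V$ spanned by points of $K$.

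\emph{Case 1: $d\le2k$.} Since $s>d-k$, Theorem \ref{thm:span} applies with $j=k$. So it is enough to show that $\dist(K,V)$ contains an interval for almost every $V$ in a neighbourhood of any given $V_0\in A(d,k)$.

Choose coordinates $y=(y',y'')$ with $V_0=\R^k\times\{0\}$. Nearby flats are the graphs $V_u=\{y''=Ty'+b\}$, with $u=(T,b)$ near $0$. Put
\[
 \phi(u,y)=\dist(y,V_u)^2=\big\langle(I+TT^{*})^{-1}\zeta,\zeta\big\rangle,\qquad\zeta=y''-Ty'-b.
\]
Then $\nabla_u\phi(0,y)=-2(y''\otimes y',\,y'')$, which is an immersion in $y$ wherever $y''\ne0$. Apply Lemma \ref{lem:osc} at $u_0=0$ and a point $v_0\in\spt\mu\setminus V_0$, with $\lambda=\cL|_U$, $\alpha=p$ and $\nu=\mu|_{U'}$. The images $\rho_u$ of $\nu$ under $\phi(u,\cdot)$ satisfy \eqref{eq:decay} with $\tau=s>2$. Hence $\dist(K,V_u)$ contains an interval for almost every $u\in U$. This proves (a) and (b).

\emph{Case 2: $2k<d\le3k-2$.} Put $n=d-k>k$. Apply Theorem \ref{thm:span} with $m=k$ and $j=n$, taking $\cG$ to be the set of light flats. By Fubini's theorem, there are affinely independent $x_1,\dots,x_k\in K$, with span $F$, and a compact set $A\subset K\setminus F$ with $\mu(A)>0$, such that the $k$-flats $V_x=\aff(F,x)$ satisfy
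\begin{equation}\label{eq:thin}
 \mu(V_x(r))\lesssim r^k\qquad(x\in A,\ r>0).
\end{equation}
Indeed, we can arrange that each $V_x$ is contained in a light $n$-flat, with a uniform constant.

Write the component of $y-x_1$ orthogonal to $F$ as $R(y)\omega(y)$, where $R(y)>0$ and $\omega(y)\in S^n$. For $x,y\in A$,
\[
 \dist(y,V_x)=R(y)\sqrt{1-(\omega(x)\cdot\omega(y))^2}\le R(y)\,|\omega(x)-\omega(y)|.
\]
By \eqref{eq:thin}, the image $\lambda$ of $\mu|_A$ under $\omega$ is therefore $k$-Frostman. Taking logarithms separates off the radial variable:
\[
 \log\dist(y,V_x)=\log R(y)+\phi(\omega(x),\omega(y)),
\]
where $\phi(u,v)=f(u\cdot v)$ and $f(c)=\frac12\log(1-c^2)$.

Since $\lambda$ has no atoms, there are $u_0,v_0\in\spt\lambda$ with $c=u_0\cdot v_0\in(0,1)$. On tangent vectors $a\perp u_0$ and $b\perp v_0$, the mixed Hessian of $\phi$ is $f''(c)(a\cdot v_0)(b\cdot u_0)+f'(c)\,a\cdot b$. Take an orthonormal basis of $\{u_0,v_0\}^\perp$, and complete it by the unit vector along $v_0-cu_0$ for $a$, and along $u_0-cv_0$ for $b$. In these bases the form is diagonal, with entries
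\[
 f'(c)=\frac{-c}{1-c^2}\quad(n-1\text{ times}),\qquad(1-c^2)f''(c)-cf'(c)=\frac{-1}{1-c^2}.
\]
So Lemma \ref{lem:osc} applies in charts of $S^n$, with $p=q=n$.

Let $\mu'$ be the restriction of $\mu$ to $A\cap\omega^{-1}(U')$, and let $\rho_u$ be its image under $y\mapsto\log R(y)+\phi(u,\omega(y))$. For each $t$, use the lemma with $\lambda|_U$ and with $\nu$ equal to the image of $e^{it\log R}\mu'$ under $\omega$. Since $|\nu|\le\lambda$, we may take $\alpha=\beta=k$, and we obtain \eqref{eq:decay} with $\tau=2k-n=3k-d$.

Now $\lambda(U)>0$, and $\lambda$-almost every $u$ equals $\omega(x)$ for some $x\in A$. In that case $\rho_u$ is supported on the logarithms of the positive elements of $\dist(K,V_x)$. Hence, for some $x\in A$, the set $\dist(K,V_x)$ has positive measure if $3k-d\ge2$, and contains an interval if $3k-d\ge3$.
\end{proof}

When $d=3k-1$ this argument gives exactly $\tau=1$, which is why that case escapes it.

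\subsection{Failure in large ambient dimension}

The following is the obstruction found in \cite{BFIOP}, a variant of Falconer's lattice example \cite{Falconer85}.

\begin{proposition}\label{prop:false}
If $d>2k(k+1)$, there is a compact set $E\subset\R^d$ with $\hdim E>k$ such that the volumes of all $(k+1)$-simplices with vertices in $E$ form a Lebesgue null set.
\end{proposition}

\begin{proof}
Choose $a$ with $k/d<a<1/(2k+2)$. If the integers $q_i$ increase fast enough, the set
\[
 Z=\{t\in[0,1]:\dist(t,q_i^{-1}\mathbb Z)\le q_i^{-1/a}\text{ for all }i\}
\]
has Hausdorff dimension $a$ \cite[Example 4.7]{FalconerBook}. By the product inequality \cite[Theorem 8.10]{Mattila}, $E=Z^d$ has dimension at least $ad>k$.

The Gram determinant $D=((k+1)!\Vol_{k+1})^2$ is a homogeneous polynomial of degree $2k+2$ in the vertices, with integer coefficients. So for each $i$, the bounded set $D(E^{k+2})$ lies within $O(q_i^{-1/a})$ of $q_i^{-(2k+2)}\mathbb Z$. Its measure is $O(q_i^{2k+2-1/a})$, which tends to $0$. Taking square roots preserves null sets.
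\end{proof}

\end{document}
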